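\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\T}{\mathbf{T}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title{Global Identification of Nonparametric Quantile IV Regressions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies global identification of the nonparametric quantile instrumental variables
(NPQIV) model with a continuous endogenous regressor. Estimation theory for this model assumes
identification, and the usual rank conditions are known to deliver it only near the true function.
We first show that a rank condition at the true function, with degree of ill-posedness $a$, implies
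global identification and stability among all structural functions of smoothness $s>a$, once the
quantile levels below the level of interest are used. The threshold is exact: identification can
fail at $s=a$. Above the threshold, a short sequence of convex programs recovers the structural
function without a starting guess. We then study designs with a complete sufficient index, which
may be arbitrarily ill-posed. In these designs the model is globally identified among
differentiable functions. Under endogeneity, however, it always has further Lipschitz solutions
arbitrarily close to the true one in the uniform and $H^1$ norms. In the textbook Gaussian IV
design, the identified set of a weighted average derivative over Lipschitz perturbations is the
whole real line, however strong the instrument.

\medskip
\noindent\emph{JEL Classification:} C14; C26; C36

\medskip
\noindent\emph{Keywords:} Nonparametric quantile instrumental variables; Global identification;
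Completeness; Nonlinear ill-posed problems; Weighted average derivatives.
\end{abstract}

\section{Introduction}

Quantile regression (Koenker and Bassett, 1978) describes how a treatment moves the whole
distribution of an outcome. For an endogenous treatment $W$, the standard nonparametric model is
that of Chernozhukov and Hansen (2005) and Chernozhukov, Imbens and Newey (2007). The outcome is
$Y=h_0(W,U)$, where $h_0$ is increasing in a uniform rank $U$ that is independent of an instrument
$X$. At each level $u$ this gives the NPQIV restriction $\PP(Y\le h_0(W,u)\mid X)=u$.

Estimation and inference for this model have been developed by Horowitz and Lee (2007), Chen and
Pouzo (2012, 2015), Gagliardini and Scaillet (2012) and others. Chen, Pouzo and Powell (2019)
treat its weighted average derivative (WAD). This literature starts from the assumption that the
restriction has only one solution. For mean IV regression the corresponding assumption is
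equivalent to completeness, and it holds in exponential families (Newey and Powell, 2003). For
NPQIV with a continuous regressor, to our knowledge, it has not been known when such rank
conditions give global identification, even in the Gaussian design. This paper answers that
question in two settings, with an exact smoothness threshold in each.

We first allow an arbitrary first stage and measure the strength of the instrument by the degree
of ill-posedness $a$ of the problem linearized at $h_0$. If $s>a$, the restrictions at the levels
$u\le\tau$ identify $h_0(\cdot,\tau)$ among all structural functions of smoothness $s$, however
large their norm and however far they lie from $h_0$ (Theorem \ref{thm:global}). The nonlinear
problem also obeys, globally, the same stability bound as the linear one. At $s=a$ the conclusion
is false (Theorem \ref{thm:sharp}). The identification argument is constructive: from inputs of
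accuracy $\eta$, a sequence of $O(\log\log(1/\eta))$ convex programs, started at zero, attains the
stability bound (Theorem \ref{thm:alg}).

We then turn to the counterpart of the exponential families of Newey and Powell (2003), in which
the instrument acts through a complete sufficient index. Here one derivative suffices for global
identification, whatever the degree of ill-posedness (Theorem \ref{thm:index}). For a scalar
regressor and a monotone index, a single quantile level is enough (Theorem \ref{thm:single}).
Differentiability cannot be relaxed to Lipschitz continuity. Every endogenous design in this class
has infinitely many Lipschitz solutions near $h_0$, and each of them reproduces the entire
distribution of the data. In the Gaussian design, Lipschitz solutions give the WAD every real value
(Theorem \ref{thm:wad}).

The first part builds on two papers. Chen, Chernozhukov, Lee and Newey (2014, Theorem 6) prove
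local identification on an ellipsoid around $h_0$ whose size is fixed by the curvature of the
problem, and they raise the question of global conditions. Our Lemma \ref{lem:local} is a
quantitative form of their result. Feng (2020, Lemma 3.1) shows that, for a discrete regressor,
full rank along the true path of quantiles gives global identification. We take the idea of
following that path from his paper. With a continuous regressor the problem is ill-posed, and a
second path can branch off at infinitely high frequency. Theorems \ref{thm:global} and
\ref{thm:sharp} determine how much smoothness prevents this.

Other global results for continuous regressors rest on different conditions. Chernozhukov and
Hansen (2005, 2013) use a nonlinear completeness condition, which they describe as not primitive.
Loh (2019) requires the instrument to move the joint law of the regressor and the error richly
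enough, and shows that this is topologically generic. Imbens and Newey (2009), Torgovitsky (2015)
and D'Haultf\oe uille and F\'evrier (2015) add a monotone first-stage equation to the model, and
Matzkin (2008) and Berry and Haile (2018) model a full system of equations. On the negative side,
Chen, Chernozhukov, Lee and Newey (2014) show by an abstract example in sequence space that an
injective derivative need not give local identification. Theorem \ref{thm:index} shows that this
failure occurs in the NPQIV model itself, in its most familiar designs.

Section \ref{sec:model} sets out the model. Section \ref{sec:global} gives the general
identification theorem and shows that it is sharp. Section \ref{sec:alg} presents the convex
procedure. Section \ref{sec:index} treats designs with a sufficient index, and Section
\ref{sec:conclusion} concludes. Proofs are in the Appendix.

\section{Preliminaries and Notation}\label{sec:model}

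The observables $(Y,W,X)$ have distribution $\PP$. The outcome $Y$ takes values in an open
interval $\Y$, the regressor $W$ takes values in $\W\subseteq\R^d$, and the instrument $X$ has any
dimension. Fix probability measures $\nu$ and $Q$ with the same null sets as the laws of $W$ and
$X$, respectively. Given $X=x$, the pair $(Y,W)$ has a density $p(y,w\mid x)$ with respect to
$Leb\otimes\nu$.

\textbf{Notation.} The norm of $L^2(Q)$ is $\|\cdot\|_Q$. Given an orthonormal basis $(\varphi_k)$
of $L^2(\nu)$ and weights $\lambda_k\ge1$, let
\[
\|f\|_r^2\equiv\sum_k\lambda_k^{2r}\langle f,\varphi_k\rangle^2,\qquad r\in\R .
\]
Thus $\|\cdot\|_0$ is the norm of $L^2(\nu)$. The leading case is the Sobolev scale. Exponential
weights cover severely ill-posed problems, and a finite basis covers discrete $W$. For $s>a\ge0$,
H\"older's inequality gives
\begin{equation}\label{eq:interp}
\|f\|_0^2\le\|f\|_{-a}^{1+\gamma}\,\|f\|_s^{1-\gamma},\qquad\gamma\equiv\frac{s-a}{s+a}>0 .
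\end{equation}
We write $\phi$ and $\Phi$ for the standard normal pdf and cdf, and $z_+=\max\{z,0\}$.

\subsection{The NPQIV model and its WAD}

A \emph{structural function} is a measurable map $h:\W\times(0,1)\to\Y$ such that each
$h(w,\cdot)$ is an increasing homeomorphism onto $\Y$. Its inverse $R_h(\cdot,w)$ is the
\emph{rank function}. Write $h^u=h(\cdot,u)$. For a function $f$ on $\W$ let
\[
F(f)(x)\equiv\PP(Y\le f(W)\mid X=x).
\]
We call $h$ a \emph{solution} if
\begin{equation}\label{eq:model}
F(h^u)=u\quad\text{a.s.}
\end{equation}
for every $u\in(0,1)$. Equivalently, $R_h(Y,W)$ is uniform and independent of $X$. Since
$Y=h(W,R_h(Y,W))$, any two solutions define observationally equivalent models. We maintain that
there is a true solution $h_0$, with rank function $R_0$, and we write $U=R_0(Y,W)$. The level of
interest is $\tau\in(0,1)$.

For scalar $W$ and a weight $\mu$, the WAD of $f$ is $\theta(f)\equiv E[\mu(W)f'(W)]$, and
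$\theta_0\equiv\theta(h_0^\tau)$. Let $p_W$ be the Lebesgue density of $W$. When boundary terms
vanish,
\begin{equation}\label{eq:parts}
\theta(f)=-\int\ell(w)f(w)\,dw,\qquad\ell\equiv(\mu p_W)' .
\end{equation}
Finally, the derivative of $F$ at $f$ is the operator
\[
\T_f[g](x)\equiv\int p(f(w),w\mid x)\,g(w)\,\nu(dw),
\]
and $\T^u$ denotes this operator at $f=h_0^u$.

\section{Global Identification from a Rank Condition}\label{sec:global}

In this section and the next, $\Y=(0,1)$. This is a normalization. One may replace $Y$ by any
identified transformation $G(Y,W)$ such that $G(\cdot,w)$ is an increasing homeomorphism onto
$(0,1)$. The assumption below then refers to the transformed outcome.

\begin{assumption}\label{ass:link}
There are $s>a\ge0$ and $c,L,B\in(0,\infty)$ such that:
(i) $\|p(y,w\mid\cdot)\|_Q\le L$ and $\|p(y,w\mid\cdot)-p(y',w\mid\cdot)\|_Q\le L|y-y'|$ for all
$y,y',w$;
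(ii) $\|\T^u[g]\|_Q\ge c\|g\|_{-a}$ for all $g\in L^2(\nu)$ and $u\in(0,\tau]$;
(iii) $\|h_0^u\|_s\le B$ for all $u\in(0,\tau]$.
\end{assumption}

Part (i) is the usual bound on the conditional density and its slope. It allows us to extend $p$
to $y\in[0,1]$ by continuity. Part (ii) is the lower link condition used to derive convergence
rates in IV problems; see Chen and Rei\ss{} (2011) and Chen and Pouzo (2012). It is imposed only at
the true function. Part (iii) says that $h_0$ is smoother than the degree of ill-posedness. No
first-stage equation is specified.

For an example, let $W=X+\xi$ on the circle, with $X$ uniform and independent of $(U,\xi)$. Let
$R_0$ be smooth up to $y=0$ and $y=1$, with $\partial_yR_0>0$. Assumption \ref{ass:link} holds in
the Sobolev scale if the density of $\xi$ given $U=u$ is bounded, is Lipschitz in $u$, and has
$k$-th Fourier coefficient at least a fixed multiple of $(1+|k|)^{-a}$ in modulus. The dependence
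between $U$ and $\xi$ need not be weak.

\subsection{Identification and stability}

Let $\mathcal F\equiv\{f:0\le f\le1,\ \|f\|_s\le B\}$, and define $e_*>0$ by
$Le_*^\gamma(2B)^{1-\gamma}=c$. We start with a local bound. Its proof follows Chen, Chernozhukov,
Lee and Newey (2014); interpolation is used in the same way by Stefanov and Uhlmann (2009).

\begin{lemma}\label{lem:local}
Let Assumption \ref{ass:link} hold. If $f\in\mathcal F$, $u\in(0,\tau]$ and
$\|f-h_0^u\|_{-a}\le e_*$, then
\[
\|f-h_0^u\|_{-a}\le\frac2c\,\|F(f)-u\|_Q,\qquad
\|f-h_0^u\|_0^2\le C_1\|F(f)-u\|_Q^{1+\gamma},
\]
where $C_1\equiv(2/c)^{1+\gamma}(2B)^{1-\gamma}$.
\end{lemma}

\begin{proof} See Appendix \ref{app:global}. \end{proof}

The next theorem removes the requirement of closeness to $h_0$.

\begin{theorem}\label{thm:global}
Let Assumption \ref{ass:link} hold, and let $h$ be any structural function.
\begin{enumerate}
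\item If $\sup_{u\le\tau}\|h^u\|_s<\infty$ and (\ref{eq:model}) holds for all $u\in(0,\tau]$, then
$h^u=h_0^u$ $\nu$-a.e.\ for all $u\in(0,\tau]$.
\item If $\sup_{u\le\tau}\|h^u\|_s\le B$ and $\eta\equiv\sup_{u\le\tau}\|F(h^u)-u\|_Q$, then
\[
\sup_{u\le\tau}\|h^u-h_0^u\|_{-a}\le C\eta,\qquad
\sup_{u\le\tau}\|h^u-h_0^u\|_0\le C\eta^{s/(s+a)},
\]
where $C$ depends only on $(a,s,c,L,B)$.
\end{enumerate}
\end{theorem}

\begin{proof} See Appendix \ref{app:global}. \end{proof}

The bounds in part 2 are those that the link condition yields for a linear IV model, and they hold
for every value of $\eta$. They also bound the error in any linear functional $\langle g,h^\tau\rangle$
by $C\|g\|_a\eta$. By (\ref{eq:parts}), this covers the WAD when $\ell$ is smooth enough. By
symmetry, the levels $[\tau,1)$ may be used in place of $(0,\tau]$.

\begin{remark}[Weak instruments in the tail]
For part 1, the rank condition need not be uniform. Suppose that the density of $(Y,W)$ is bounded
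away from zero. Let (ii) hold with constants $c_u$ that are bounded away from zero on compact
subsets of $(0,\tau]$ and satisfy $c_u/u^{\gamma/2}\to\infty$ as $u\to0$. Equation
(\ref{eq:model}) gives $\int h^u\,d\nu=O(u)$, and likewise for $h_0$, so
$\|h^u-h_0^u\|_0=O(\sqrt u)$. The radius $e_*$ at level $u$ is proportional to $c_u^{1/\gamma}$.
Lemma \ref{lem:local} therefore gives $h^u=h_0^u$ for small $u$, and the proof of the theorem runs
from such a level. $\triangle$
\end{remark}

\subsection{The threshold is exact}

Take $\W=\R/2\pi\mathbb Z$ with the uniform measure $\nu$ and the Sobolev scale, in which
frequency $k$ has weight $\max\{1,|k|\}$. Assumption \ref{ass:link}(i) makes $\T^u$ a
Hilbert--Schmidt operator, so part (ii) can hold only if $a>1/2$. The next theorem covers this
entire range.

\begin{theorem}\label{thm:sharp}
For every $a>1/2$ there is a distribution $\PP$, with $Q$ the law of $X$, for which $p$, $1/p$ and
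$\partial_yp$ are bounded and the following hold.
\begin{enumerate}
\item The function $h_0(w,u)=u$ is a solution, and
$C^{-1}\|g\|_{-a}\le\|\T^u[g]\|_Q\le C\|g\|_{-a}$ for some $C$, all $g$ and all $u\in(0,1)$.
\item There is a second solution $h$, infinitely differentiable on $\W\times(0,1)$, with
$\sup_u\|h^u\|_a<\infty$. For every $u$, $h^u$ is a nonconstant trigonometric polynomial.
\end{enumerate}
\end{theorem}

\begin{proof} See Appendix \ref{app:sharp}. \end{proof}

This design satisfies Assumption \ref{ass:link} for every $s>a$ and every $\tau$. The treatment has
no effect under $h_0$, and it has an effect at every quantile under $h$. So a rank condition of
degree $a$ guarantees global identification among functions of smoothness $s$ if and only if $s>a$.

The example also explains why Theorem \ref{thm:global} uses all levels down to zero. On any compact
set of levels in $(0,1)$, and in particular at a single level, both solutions are bounded in every
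Sobolev norm. Without further structure, no amount of smoothness can replace the tail levels.

\subsection{Heuristics}

A deviation of amplitude $A$ and frequency $N$ changes the moments by at least a multiple of
$AN^{-a}$ through the linear term, and by $O(A^2)$ through the remainder. The two can cancel only if
$A$ is at least of order $N^{-a}$. Smoothness $s$ keeps $A$ at most of order $N^{-s}$. When $s>a$,
a false solution must therefore stay a fixed distance from the true one. All structural functions
agree at $u=0$ and move continuously in $u$, so none can cross this gap.

When $s=a$ the gap closes. The false solution in Theorem \ref{thm:sharp} leaves the true one at
$u=0$, with amplitude of order $u$ and frequency of order $u^{-1/a}$. Cascades of this kind are
familiar from counterexamples to unique continuation (Pli\'s, 1963). To make the cancellation exact
we adjust the density. We do this in two halves of the population, on disjoint sets of outcome
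values. At every level one half is left untouched, and that half supplies the rank condition.

\section{A Globally Convergent Convex Procedure}\label{sec:alg}

NPQIV criteria are not convex. For parametric models, Zhu (2018) and Kaido and W\"uthrich (2021)
give tractable algorithms. For the nonparametric model, the convergence theory of Newton-type
methods is local (Dunker et al., 2014). The argument behind Theorem \ref{thm:global} yields a global
method.

Let $A_f[g]\equiv F(f)+\T_f[g-f]$. Suppose that we have continuous affine maps
$\hat A_f:L^2(\nu)\to L^2(Q)$ with
\begin{equation}\label{eq:input}
\sup_{f,g\in\mathcal F}\|\hat A_f[g]-A_f[g]\|_Q\le\eta .
\end{equation}
For instance, one may replace $p$ by any estimate $\hat p$ with
$\sup_{y,w}\|(\hat p-p)(y,w\mid\cdot)\|_Q\le\eta/2$. Fix an integer $K$ and let
$u_k=\tau\min\{k/K,1\}$. Starting from $f_0=0$, define
\begin{equation}\label{eq:step}
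f_k\equiv\arg\min_{g\in\mathcal F}\Big\{\|\hat A_{f_{k-1}}[g]-u_k\|_Q+L\|g-f_{k-1}\|_0^2\Big\},
\qquad k\ge1 .
\end{equation}
This is the modified Gauss--Newton step of Nesterov (2007), with a moving quantile level. The
objective is continuous and strongly convex, and $\mathcal F$ is closed and convex, so the minimizer
exists and is unique.

\begin{theorem}\label{thm:alg}
Let Assumption \ref{ass:link} hold. There are $K_0,C,\eta_0>0$ such that, if $K\ge K_0$ and
(\ref{eq:input}) holds with $0<\eta\le\eta_0$, then
\[
\|f_k-h_0^\tau\|_{-a}\le C\eta\quad\text{and}\quad\|f_k-h_0^\tau\|_0\le C\eta^{s/(s+a)}
\qquad\text{for all }k\ge K+C\log\log(1/\eta).
\]
\end{theorem}

\begin{proof} See Appendix \ref{app:alg}. \end{proof}

The number $K_0$ of intermediate levels does not depend on $\eta$, and $L$ and $B$ need only be
valid upper bounds. With population inputs the iterates converge to $h_0^\tau$. With estimated
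inputs the theorem applies on the event (\ref{eq:input}), so any uniformly consistent density
estimator leads to a consistent estimator of $h_0^\tau$.

\section{Designs with a Sufficient Index}\label{sec:index}

In a severely ill-posed problem, the condition $s>a$ asks for infinitely many derivatives. We now
consider a class of designs in which one derivative is enough. The interval $\Y$ is again
arbitrary, and Assumption \ref{ass:link} is not imposed.

\begin{assumption}\label{ass:index}
The set $\W$ is open, and $(Y,W)$ has a positive Lebesgue density on $\Y\times\W$. There is an index
$V=t(Y,W)\in\R^d$ such that:
(i) $X$ is independent of $(Y,W)$ given $V$;
(ii) if $g$ is bounded and $E[g(V)\mid X]=0$ a.s., then $g(V)=0$ a.s.;
(iii) $(R_0,t)$ is a $C^1$ diffeomorphism of $\Y\times\W$ onto $(0,1)\times\mathbb V$ for an open
set $\mathbb V$, and $\partial_yR_0>0$.
\end{assumption}

Parts (i) and (ii) hold for the exponential family
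$p(y,w\mid x)=p_1(y,w)p_2(x)\exp\{\beta(x)^Tt(y,w)\}$ when the support of $\beta(X)$ contains an open
set. Part (iii) says that $(U,V)$ can serve as coordinates for $(Y,W)$.

Another example is a market with demand $Y=h_0(W,U)$ and supply $Y=h_1(W,V)$, where $W$ is the
price and the demand shock $U$ is independent of $(V,X)$. The instrument may be any noisy
measurement of the supply shock $V$ that satisfies (ii). Competing solutions are not required to
have this structure. They need only satisfy (\ref{eq:model}).

The simplest case is the \emph{Gaussian design}
\begin{equation}\label{eq:gauss}
Y=g_0(W)+\varepsilon,\qquad Cov(\varepsilon,X)=0,\quad Cov(W,X)\ne0,\quad Cov(W,\varepsilon)\ne0 .
\end{equation}
Here $(\varepsilon,W,X)$ is a centered nondegenerate normal vector in $\R^3$, and $g_0$ is $C^1$ with
a bounded derivative. For example, $g_0$ may be linear. Assumption \ref{ass:index} holds with
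$V=W-\varrho\varepsilon$, where $\varrho=Cov(W,\varepsilon)/Var(\varepsilon)$.

\subsection{Differentiable and Lipschitz solutions}

\begin{theorem}\label{thm:index}
Let Assumption \ref{ass:index} hold.
\begin{enumerate}
\item $h_0$ is the only solution whose rank function is differentiable.
\item If $t$ does not depend on $y$, then $U$ is independent of $(W,X)$, and every solution equals
$h_0$ a.e.
\item Otherwise, let $\partial_yt(y_0,w_0)\ne0$ and $u_0=R_0(y_0,w_0)$. There is a constant $C$ such
that, for all small $\epsilon>0$, there is a solution $h_\epsilon$ with
$h_\epsilon^{u_0}\ne h_0^{u_0}$. The difference $h_\epsilon-h_0$ has Lipschitz constant at most $C$
and vanishes outside the ball of radius $C\epsilon$ around $(w_0,u_0)$.
\end{enumerate}
\end{theorem}

\begin{proof} See Appendix \ref{app:index}. \end{proof}

Part 1 uses no link condition, no tail condition and no bound on derivatives. It applies, for
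instance, to all $C^1$ structural functions with $\partial_uh>0$. By Theorem \ref{thm:sharp}, it would
be false if Assumption \ref{ass:index} were replaced by injectivity of the operators $\T^u$.

By part 2, every endogenous design falls under part 3. There $h_\epsilon^{u_0}-h_0^{u_0}$ tends to
zero both uniformly and in the Sobolev space $H^1$, so uniqueness fails on every $H^1$ neighborhood
of the truth. In the Gaussian design this happens at every level $u_0$.

We next ask whether the restriction at level $\tau$ alone is enough. Let $(y(u,v),w(u,v))$ be the
inverse of $(R_0,t)$, and let $P_v$ be the law of $w(U,v)$. By Lemma \ref{lem:reduce} in the Appendix,
$P_v$ is the law of $W$ given $V=v$.

\begin{assumption}\label{ass:mono}
(i) $d=1$ and $\W$ is an interval; (ii) $\partial_yt$ never vanishes; (iii) $v\mapsto P_v$ is locally
Lipschitz in total variation.
\end{assumption}

In the market example, part (ii) says that supply is strictly monotone in its shock. Part (iii) is
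a smoothness condition on the density of $W$ given $V$. The Gaussian design satisfies all three.

\begin{theorem}\label{thm:single}
Let Assumptions \ref{ass:index} and \ref{ass:mono} hold. For every $\tau\in(0,1)$, $h_0^\tau$ is the
only differentiable function $f:\W\to\Y$ with $F(f)=\tau$ a.s.
\end{theorem}

\begin{proof} See Appendix \ref{app:single}. \end{proof}

Chen, Pouzo and Powell (2019, Assumption 1) assume uniqueness at a single level over a subset of
$H^1$. Under Assumptions \ref{ass:index} and \ref{ass:mono}, uniqueness holds whenever that subset
consists of differentiable functions. It fails whenever the subset contains an $H^1$ neighborhood of
the truth.

\subsection{The identified set of the WAD}

One might hope that the false solutions are harmless for smooth functionals. The next theorem shows
that they are not.

\begin{theorem}\label{thm:wad}
Consider the Gaussian design (\ref{eq:gauss}). Let $\mu$ be bounded, $C^1$ and not identically zero,
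with $E|\mu'(W)|<\infty$. For every $\tau\in(0,1)$ and every $\theta^*\in\R$, there is a solution $h$
such that $h^\tau-h_0^\tau$ is Lipschitz with compact support and $\theta(h^\tau)=\theta^*$.
\end{theorem}

\begin{proof} See Appendix \ref{app:wad}. \end{proof}

Thus the identified set of the WAD is a point over differentiable functions and is $\R$ over
Lipschitz functions, even if all quantile levels are used. The Lipschitz constant is allowed to grow
with $|\theta^*|$.

\begin{remark}[Relation to the efficiency bound]
Chen, Pouzo and Powell (2019, Theorem 3.1) characterize a finite efficiency bound by a range
condition: the representer of $\theta$ lies in the range of the adjoint of $\T^\tau$. This condition
does not imply identification of $\theta_0$. Let $W=V+\varepsilon$ with $\varepsilon\sim N(0,1)$, let
$z_\tau=\Phi^{-1}(\tau)$, and take the Gaussian-shaped weight $\mu(w)=p_V(w-z_\tau)/p_W(w)$. Then
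$\T^\tau[g]=\phi(z_\tau)E[g(V+z_\tau)\mid X]$, and integration by parts gives
\[
\theta(g)=E[g'(V+z_\tau)]=\frac{E\big[X\,\T^\tau[g](X)\big]}{\phi(z_\tau)\,Cov(W,X)} .
\]
So the range condition holds with a linear function of $X$, and Theorem \ref{thm:wad} still applies.
In a linear IV model such a representation identifies the functional by itself. $\triangle$
\end{remark}

\subsection{Heuristics}

By sufficiency and completeness, a rank is independent of $X$ exactly when it is independent of $V$.
This is the argument of Basu (1955). A solution is therefore a measure-preserving rearrangement of
$U$ along each curve $\{V=v\}$. The only differentiable measure-preserving maps of $(0,1)$ are $u$
and $1-u$, which leads to uniqueness. There are many Lipschitz ones, such as a zigzag with slopes
$3,-3,3$.

Ancillary statistics are well known to be non-unique (Basu, 1959). The extra requirement here is
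that the new rank be increasing in $y$ for fixed $w$. Under exogeneity, raising $y$ moves along a
curve $\{V=v\}$, and zigzags are ruled out. Under endogeneity, raising $y$ moves across these curves.
A zigzag whose position shifts with $v$ at the right speed then leaves monotonicity in $y$ intact.

\section{Conclusion}\label{sec:conclusion}

Rank conditions do identify the NPQIV model globally with a continuous regressor, provided that the
structural function is smooth enough. For general designs the required smoothness is anything above
the degree of ill-posedness. For designs with a complete sufficient index it is one derivative.
Neither threshold can be lowered. In the first case the solution can be computed by convex
programming.

The general result uses all quantile levels in one tail, and Theorem \ref{thm:sharp} shows that this
cannot be avoided without further structure. The results do not cover severely ill-posed designs
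that have neither a sufficient index nor an infinitely smooth structural function. We also leave open
the distribution theory of WAD estimators based on (\ref{eq:step}).

\appendix
\begin{center}\huge Appendix\end{center}

\section{Proof of Theorem \ref{thm:global}}\label{app:global}

For $f,g$ with values in $[0,1]$,
\[
F(g)-F(f)-\T_f[g-f]=\int\!\!\int_{f(w)}^{g(w)}\{p(y,w\mid\cdot)-p(f(w),w\mid\cdot)\}\,dy\,\nu(dw).
\]
Minkowski's inequality and Assumption \ref{ass:link}(i) give
\begin{equation}\label{eq:taylor}
\|F(g)-F(f)-\T_f[g-f]\|_Q\le\frac L2\|g-f\|_0^2 .
\end{equation}

\begin{proof}[\textbf{Proof of Lemma \ref{lem:local}}]
Let $\delta=f-h_0^u$ and $e=\|\delta\|_{-a}\le e_*$. Since $\|\delta\|_s\le2B$, inequality
(\ref{eq:interp}) gives $L\|\delta\|_0^2\le Le^{1+\gamma}(2B)^{1-\gamma}\le ce$. By (\ref{eq:taylor}),
$F(h_0^u)=u$ and Assumption \ref{ass:link}(ii),
\[
\|F(f)-u\|_Q\ge\|\T^u[\delta]\|_Q-\frac L2\|\delta\|_0^2\ge\frac{ce}2 .
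\]
This is the first bound. The second follows from it and (\ref{eq:interp}).
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm:global}}]
We begin with part 2. Let $e(u)=\|h^u-h_0^u\|_{-a}$. For each $w$, the functions $h(w,\cdot)$ and
$h_0(w,\cdot)$ are continuous, bounded by one, and tend to zero as $u\to0$. By bounded convergence
and $\|\cdot\|_{-a}\le\|\cdot\|_0$, the function $e$ is continuous, $e\le1$, and $e(0+)=0$.

Suppose $\eta<ce_*/2$. If $e(u)=e_*$ for some $u\le\tau$, Lemma \ref{lem:local} gives
$e_*\le2\eta/c<e_*$, which is impossible. By the intermediate value theorem, $e<e_*$ on $(0,\tau]$.
The lemma then gives $e(u)\le2\eta/c$ for all $u\le\tau$. If instead $\eta\ge ce_*/2$, then
$e(u)\le1\le2\eta/(ce_*)$. This proves the first bound, and (\ref{eq:interp}) gives the second.

For part 1, enlarge $B$ so that it also bounds $\sup_{u\le\tau}\|h^u\|_s$. Assumption \ref{ass:link}
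continues to hold, and part 2 applies with $\eta=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}\label{app:sharp}

Let $q=2^{-a}$. Choose signs $\sigma_k$, equal to $+1$ when $k$ is a power of two, such that
\[
\mathcal K(w)\equiv\sum_{k\ge1}\sigma_kk^{-a}\cos kw
\]
converges uniformly. For $a>1$ any signs will do. For $1/2<a\le1$ we use the Paley--Zygmund theorem
(Zygmund, 1959, Chapter V, Section 8): if $\sum_ka_k^2(\log k)^{2}<\infty$, then
$\sum_k\pm a_k\cos kw$ converges uniformly for almost every choice of signs. Resetting the signs at
$k=2^j$, $j\ge0$, adds an absolutely convergent series.

\medskip
\textsc{Step 1: the second structural function.} Take $\chi\in C_c^\infty(0,\infty)$, nonnegative and
positive on $[q,1]$. Let
\[
G(w,u)=\sum_{j\ge0}q^j\chi(q^{-j}u)\cos(2^jw),\qquad0<u<1 .
\]
For each $u$ at least one term is nonzero. The number of nonzero terms is bounded uniformly in $u$,
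and $q^j$ is of order $u$ in each of them. Hence $G$ is smooth, and $G/u$, $\partial_uG$ and
$\|G(\cdot,u)\|_a$ are bounded. Let $\vartheta:[0,1]\to[0,1]$ be smooth, equal to one near $0$ and to
zero near $1$. Set
\[
h(w,u)=u+\epsilon\{\vartheta(u)G(w,u)+(1-\vartheta(u))G(w,1-u)\},
\]
with $\epsilon>0$ so small that $1/2\le\partial_uh\le3/2$. Then $h$ is a smooth structural function
with a smooth rank function $R_h$. Also $\sup_u\|h^u\|_a<\infty$ and $\int h^u\,d\nu=u$. The cosine
coefficients of both copies of $G$ are nonnegative, so they cannot cancel, and $h^u$ is a
nonconstant trigonometric polynomial.

Let $D(x,u)=\int\mathcal K(w-x)h(w,u)\,\nu(dw)$. Convolution with $\mathcal K$ removes constants and
multiplies $\cos(2^jw)$ by $q^j/2$. Hence $D$ is smooth. For all small $u$, shifting the index $j$
gives
\begin{equation}\label{eq:scale}
h(w,qu)=q\,h(2w,u),\qquad D(x,qu)=q^2D(2x,u).
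\end{equation}
The same relations hold for $1-h(w,1-u)$ and $D(x,1-u)$. Every statement below about the endpoint
$0$ therefore has a mirror image at the endpoint $1$.

\medskip
\textsc{Step 2: two disjoint weights.} Let $\Lambda:(0,1)\to\R$ be a smooth increasing
diffeomorphism, equal to $\log y/\log(1/q)$ near $0$ and to $-\log(1-y)/\log(1/q)$ near $1$. The length
of the interval $\Lambda(h^u(\W))$ is positive and continuous in $u$. By (\ref{eq:scale}) it is
invariant under $u\mapsto qu$ near $0$, and similarly near $1$. So it exceeds $1/N$ for some integer
$N$ and all $u$.

Let $\omega$ be smooth, zero on $(-\infty,0]$ and positive on $(0,\infty)$. Define
\[
\omega_\pm(y)=\omega\big(\pm\sin(2\pi N\Lambda(y))\big),\qquad
I_\pm(u)=\int\omega_\pm(h(w,u))\,\{\partial_wh(w,u)\}^2\,\nu(dw).
\]
Then $\omega_+\omega_-=0$. Each weight is positive on a subinterval of the range of $h^u$, and $h^u$
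has a nonzero derivative at some point that it maps into this subinterval. Hence $I_\pm$ is smooth
and positive. Near $0$ we have $\omega_\pm(qy)=\omega_\pm(y)$, and so $I_\pm(qu)=4q^2I_\pm(u)$.

\medskip
\textsc{Step 3: the distribution.} Define the smooth functions
\[
\Theta_\pm(y,w,x)=\omega_\pm(y)\,\frac{D(x,u)\,\partial_wh(w,u)}{I_\pm(u)}\bigg|_{u=R_h(y,w)},
\qquad\Gamma_\pm=\partial_w\Theta_\pm .
\]
For small $y$, (\ref{eq:scale}) gives $R_h(qy,w)=qR_h(y,2w)$. It follows that
$\Theta_\pm(qy,w,x)=(q/2)\Theta_\pm(y,2w,2x)$, and therefore
\[
\Gamma_\pm(qy,w,x)=q\,\Gamma_\pm(y,2w,2x),\qquad
(\partial_y\Gamma_\pm)(qy,w,x)=(\partial_y\Gamma_\pm)(y,2w,2x).
\]
Since $\Gamma_\pm$ has mean zero in $w$ and $q2^a=1$, we also have
$\|\Gamma_\pm(qy,\cdot,x)\|_a=\|\Gamma_\pm(y,\cdot,2x)\|_a$. These identities and their mirror images
reduce all bounds to a compact set of values of $y$. Hence
\begin{equation}\label{eq:gbound}
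\sup_{y,w,x}\big\{|\Gamma_\pm|+|\partial_y\Gamma_\pm|+\|\Gamma_\pm(y,\cdot,x)\|_a\big\}<\infty .
\end{equation}
Let $X$ consist of a uniform point $x$ of the circle and an independent fair sign. Set
\[
p(y,w\mid x,\pm)=1+\kappa\{\mathcal K(w-x)+\Gamma_\pm(y,w,x)\},
\]
with $\kappa>0$ so small that $1/2\le p\le3/2$. By (\ref{eq:gbound}), $\partial_yp$ is bounded. For
every $y$ we have $\int p\,d\nu=1$. Thus $p$ is a density, $Y$ is uniform and independent of $X$, and
$h_0(w,u)=u$ is a solution.

\medskip
\textsc{Step 4: $h$ is a solution.} The derivative of $w\mapsto\int_u^{h(w,u)}\Theta_\pm(y,w,x)\,dy$
integrates to zero over the circle. Therefore
\[
\int\!\!\int_u^{h(w,u)}\Gamma_\pm\,dy\,d\nu
=-\int\Theta_\pm(h(w,u),w,x)\,\partial_wh(w,u)\,d\nu=-D(x,u),
\]
where the last equality uses $R_h(h(w,u),w)=u$ and the definition of $I_\pm$. Consequently
\[
F(h^u)(x,\pm)-u=\int\!\!\int_u^{h(w,u)}p\,dy\,d\nu=\int(h^u-u)\,d\nu+\kappa D(x,u)-\kappa D(x,u)=0 .
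\]

\medskip
\textsc{Step 5: the rank condition.} The operator with kernel $1+\kappa\mathcal K(w-x)$ has eigenvalue
$1$ on constants and $\kappa\sigma_kk^{-a}/2$ at frequency $k$. The norm of its value at $g$ is thus
equivalent to $\|g\|_{-a}$. For each $u$, one of $\omega_\pm(u)$ is zero, and for that sign
$\Gamma_\pm(u,\cdot,\cdot)\equiv0$. This sign has probability $1/2$, which gives the lower bound on
$\|\T^u[g]\|_Q$. The upper bound follows from (\ref{eq:gbound}) and
$|\langle\Gamma_\pm(u,\cdot,x),g\rangle|\le\|\Gamma_\pm(u,\cdot,x)\|_a\|g\|_{-a}$. $\square$

\section{Proof of Theorem \ref{thm:alg}}\label{app:alg}

Let $d_k=\|f_{k-1}-h_0^{u_k}\|_0$ and $b_k=2\eta+\tfrac32Ld_k^2$. By (\ref{eq:input}) and
(\ref{eq:taylor}),
\[
\|\hat A_{f_{k-1}}[g]-F(g)\|_Q\le\eta+\frac L2\|g-f_{k-1}\|_0^2\qquad\text{for }g\in\mathcal F .
\]
Comparing the objective in (\ref{eq:step}) at $f_k$ and at $h_0^{u_k}\in\mathcal F$ gives
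\begin{equation}\label{eq:descent}
\|F(f_k)-u_k\|_Q+\frac L2\|f_k-f_{k-1}\|_0^2\le b_k .
\end{equation}

Since $\gamma>0$, we can choose $\rho>0$ with $4\rho\le e_*$ and
$C_1(4L\rho^2)^{1+\gamma}\le\rho^2/4$. Take $\eta_0=\min\{L\rho^2,1/20\}$. The path $u\mapsto h_0^u$,
extended by zero at $u=0$, is uniformly continuous in $L^2(\nu)$. Choose $K_0$ so that it moves by at
most $\rho/2$ over any interval of length $\tau/K_0$.

\medskip
\textsc{Step 1.} We show that $d_k\le\rho$ for all $k$. This holds for $k=1$. If it holds for $k$,
then $b_k\le4L\rho^2$, and (\ref{eq:descent}) gives $\|f_k-f_{k-1}\|_0\le3\rho$. Hence
$\|f_k-h_0^{u_k}\|_{-a}\le4\rho\le e_*$. By Lemma \ref{lem:local} and (\ref{eq:descent}),
\begin{equation}\label{eq:rec}
\|f_k-h_0^{u_k}\|_{-a}\le\frac{2b_k}c,\qquad
\|f_k-h_0^{u_k}\|_0^2\le C_1b_k^{1+\gamma}\le\frac{\rho^2}4 .
\end{equation}
By the choice of $K_0$, $d_{k+1}\le\rho/2+\rho/2$.

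\medskip
\textsc{Step 2.} Let $x_k=3LC_1b_k^\gamma$. The choice of $\rho$ gives $x_k\le3/16$. For $k\ge K$ we
have $u_{k+1}=u_k=\tau$, so (\ref{eq:rec}) yields
\[
b_{k+1}\le2\eta+\tfrac12x_kb_k\le\max\{4\eta,\ x_kb_k\}.
\]
Once $b_k\le4\eta$, this bound persists. As long as $b_{k+1}>4\eta$, we have
$x_{k+1}\le x_k^{1+\gamma}$. So $b_{K+j}>4\eta$ implies
$3LC_1(4\eta)^\gamma<(3/16)^{(1+\gamma)^j}$, which forces $j<C\log\log(1/\eta)$. The theorem now
follows from (\ref{eq:rec}) and $(1+\gamma)/2=s/(s+a)$. $\square$

\section{Proof of Theorem \ref{thm:index}}\label{app:index}

\begin{lemma}\label{lem:reduce}
Under Assumption \ref{ass:index}, $F(f)=u$ a.s.\ if and only if $\PP(Y\le f(W)\mid V)=u$ a.s.
Moreover, $U$ is independent of $(V,X)$, and the law of $V$ is equivalent to Lebesgue measure on
$\mathbb V$.
\end{lemma}

\begin{proof}
By (i), $F(f)=E[\PP(Y\le f(W)\mid V)\mid X]$, so the first claim follows from (ii). Applied to
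$h_0^u$, it shows that $U$ is independent of $V$. By (i), $U$ is then independent of $(V,X)$. By
(iii), $(U,V)$ has a positive density on $(0,1)\times\mathbb V$.
\end{proof}

\textsc{Part 1.} Let $h$ be a solution with $R_h$ differentiable, and write $R_h=\psi(R_0,t)$. Then
$\psi$ is differentiable. By Lemma \ref{lem:reduce}, $\psi(U,v)$ is uniform for a.e.\ $v$. By
continuity, this holds for every $v$. So each $\psi(\cdot,v)$ preserves Lebesgue measure.

If $\partial_u\psi(u,v)=0$, an interval of length $2r$ around $u$ would be mapped into an interval
of length $o(r)$. This contradicts the preservation of measure. By Rolle's theorem, $\psi(\cdot,v)$ is
one-to-one, and hence monotone. It therefore equals $u$ or $1-u$. The set of $v$ at which it equals
$1-u$ is $\{v:\psi(1/4,v)>1/2\}$, which is open. If this set were nonempty, then $R_h=1-R_0$ on an
open set, where $R_h$ would be decreasing in $y$. Hence $R_h=R_0$.

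\medskip
\textsc{Part 2.} Here $V=t(W)$, and $t$ is one-to-one by (iii). So $W$ and $V$ generate the same
$\sigma$-field. By Lemma \ref{lem:reduce}, $U$ is independent of $(W,X)$, and any solution satisfies
$u=\PP(Y\le h^u(W)\mid W)=R_0(h^u(W),W)$ a.s. Thus $h^u(W)=h_0^u(W)$ a.s.

\medskip
\textsc{Part 3.} For $z\in\R$ and $r\ge0$ let
\[
\Psi(z,r)=\begin{cases}
-4z,&|z|\le r/3,\\
2(z-r\,\mathrm{sign}\,z),&r/3\le|z|\le r,\\
0,&|z|\ge r.
\end{cases}
\]
Then $|\Psi(z,r)-\Psi(z',r')|\le4|z-z'|+2|r-r'|$. For $r>0$, the map $z\mapsto z+\Psi(z,r)$ covers
$[-r,r]$ three times with slopes $3,-3,3$, and it is the identity elsewhere. It therefore preserves
Lebesgue measure.

Let $v_0=t(y_0,w_0)$ and $b=\partial_yR_0(y_0,w_0)>0$. Choose $\xi\in\R^d$ with
$\xi^T\partial_yt(y_0,w_0)=b$, and let $m(v)=u_0+\xi^T(v-v_0)$. There are an open box $\mathcal N$
around $(y_0,w_0)$, with compact closure in $\Y\times\W$, and a constant $\kappa>0$, such that on
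$\mathcal N$
\[
\partial_yR_0\ge b/2,\qquad|\partial_y\{R_0-m(t)\}|\le b/32,\qquad\kappa|\partial_yt|\le b/16 .
\]
Let $r(v)=\kappa(\epsilon-|v-v_0|)_+$ and define
\[
R_\epsilon=R_0+\Psi\big(R_0-m(t),\,r(t)\big).
\]

The added term vanishes unless $|t-v_0|\le\epsilon$ and $|R_0-u_0|\le(|\xi|+\kappa)\epsilon$. By
(iii), it is supported within distance $O(\epsilon)$ of $(y_0,w_0)$, and so inside $\mathcal N$ for
small $\epsilon$. On $\mathcal N$, $R_\epsilon$ is Lipschitz uniformly in $\epsilon$, and its
difference quotients in $y$ are at least $b/2-b/8-b/8=b/4$. Hence each $R_\epsilon(\cdot,w)$ is an
increasing homeomorphism onto $(0,1)$. Its inverse $h_\epsilon$ is Lipschitz on a fixed neighborhood
of $(w_0,u_0)$, uniformly in $\epsilon$, and equals $h_0$ outside a ball of radius $O(\epsilon)$.

For small $\epsilon$ and every $v$, the map $u\mapsto u+\Psi(u-m(v),r(v))$ preserves Lebesgue measure
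on $(0,1)$. So $R_\epsilon(Y,W)$ is uniform given $V$, and $h_\epsilon$ is a solution by Lemma
\ref{lem:reduce}. Finally, take the point with coordinates $(u,v)=(u_0,v_0+\delta\xi)$, for small
$\delta\ne0$. It lies on the graph of $h_0^{u_0}$, and there $R_\epsilon=u_0+4\delta|\xi|^2\ne u_0$.
Hence the continuous functions $h_\epsilon^{u_0}$ and $h_0^{u_0}$ differ. $\square$

\section{Proof of Theorem \ref{thm:single}}\label{app:single}

Replacing $t$ by $-t$ if necessary, assume $\partial_yt>0$. Let $f$ be differentiable with
$F(f)=\tau$, and let $S(w)=t(f(w),w)$. Then $Y\le f(W)$ if and only if $V\le S(W)$. By Lemma
\ref{lem:reduce}, there is a set $\mathbb V_0\subseteq\mathbb V$ of full Lebesgue measure such that
\begin{equation}\label{eq:unbiased}
P_v(S\ge v)=\tau\qquad\text{for all }v\in\mathbb V_0 .
\end{equation}
Inverting the Jacobian of $(R_0,t)$ shows that $\partial_uw(u,v)$ is a nonzero multiple of
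$\partial_yt$. So $w(\cdot,v)$ is strictly monotone, and $P_v$ has density $1/|\partial_uw|$. As a
function of $(w,v)$, this density is continuous and positive on the open set
$\{(w,t(y,w)):y\in\Y,\ w\in\W\}$.

\medskip
\textsc{Step 1: $S'$ never vanishes.} Fix $w_1$ and let $v_1=S(w_1)$. Near $(w_1,v_1)$ the density
is at least some $c_1>0$. For $v<v'$ in $\mathbb V_0$ near $v_1$, (\ref{eq:unbiased}) and Assumption
\ref{ass:mono}(iii) give
\[
P_v(v\le S<v')=P_{v'}(S\ge v')-P_v(S\ge v')\le C(v'-v).
\]
Suppose $S'(w_1)=0$, and fix $\delta>0$. For small $r$ we have $|S-v_1|<\delta r$ on
$[w_1-r,w_1+r]$. Pick $v\in(v_1-2\delta r,v_1-\delta r)$ and $v'\in(v_1+\delta r,v_1+2\delta r)$ in
$\mathbb V_0$. The last display gives $2c_1r\le4C\delta r$. This is false for small $\delta$. By
Rolle's theorem, $S$ is strictly monotone.

\medskip
\textsc{Step 2: $f=h_0^\tau$.} Fix $v\in\mathbb V_0$. The function $u\mapsto S(w(u,v))$ is continuous
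and strictly monotone. By (\ref{eq:unbiased}), it is at least $v$ on a set of measure $\tau$. It
therefore equals $v$ at $u=\tau$ or at $u=1-\tau$. At that point $w(u,v)=S^{-1}(v)$, and
$y(u,v)=f(w(u,v))$ because $t$ is strictly monotone in $y$.

Thus $R_0(f(w),w)\in\{\tau,1-\tau\}$ for all $w$ in the dense set $S^{-1}(\mathbb V_0)$. Since this
function is continuous and $\W$ is an interval, it equals a constant $u_1$. Then $f=h_0^{u_1}$, and
$u_1=F(f)=\tau$. $\square$

\section{Proof of Theorem \ref{thm:wad}}\label{app:wad}

Rescale $Y$ by a positive constant and $W$ by a nonzero one. This multiplies $\theta$ by a nonzero
constant, so we may assume $W=V+\varepsilon$ with $\varepsilon\sim N(0,1)$. Then
$t(y,w)=w-y+g_0(w)$, the law of $W$ given $V=v$ is $N(v,1)$, and $h_0^u=g_0+\Phi^{-1}(u)$. We add a
spike to the statistic $W$ and then invert its cdf in $v$, as in the classical construction of exact
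confidence bounds (Lehmann and Romano, 2005, Section 3.5).

Fix $\tau<\tau_1<\tau_2<1$ with $\tau_2>1/2$, and fix
\[
0<\epsilon_0<\min\big\{(\tau_1-\tau)/4,\ \tau_2-\tau_1,\ \phi(\Phi^{-1}(\tau_2))\big\}.
\]
Let $w_0\in\R$, $\lambda\ge2$ and $\epsilon\in[0,\epsilon_0]$. For $0\le r\le\epsilon_0$ define
\[
\pi_r(w)=w+\lambda(r-|w-w_0|)_+,\qquad M(r,z,v)=\int1\{\pi_r(w)\le z\}\,\phi(w-v)\,dw .
\]
The function $\pi_r$ is piecewise linear with slopes at least one in absolute value. Hence $M$ and
$\partial_vM$ are continuous, $M$ is Lipschitz in $z$, and $0<M<1$.

The set $\{\pi_r\le z\}$ is $(-\infty,z]$ with a subset of $[w_0-r,w_0+r]$ removed. Nothing is removed
if $z\notin[w_0-r,w_0+\lambda r]$. Since $\phi$ and $|\phi'|$ are less than $1/2$,
\begin{equation}\label{eq:M1}
0\le\Phi(z-v)-M(r,z,v)\le r,\qquad|\partial_vM(r,z,v)+\phi(z-v)|\le r .
\end{equation}
Also, $\{\pi_r>z\}$ is the union of $(z,\infty)$ and the interval
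$\{w:w+\lambda(r-|w-w_0|)>z\}$. This interval increases with $r$. Its length is
$2\lambda(w_0+\lambda r-z)_+/(\lambda^2-1)$, whose slope in $r$ is at most $8/3$. Therefore
\begin{equation}\label{eq:M2}
M(r',z,v)\le M(r,z,v)+2(r-r')\qquad\text{for }r'\le r .
\end{equation}
Neither (\ref{eq:M1}) nor (\ref{eq:M2}) depends on $\lambda$.

\medskip
\textsc{Step 1: a uniform rank.} Let $r(u)=\min\{\epsilon,(\tau_1-u)_+/4\}$, so that
$r(\tau)=\epsilon$. Define
\[
H(u,w,v)=M\big(r(u),\pi_{r(u)}(w),v\big)-u,\qquad0\le u\le1 .
\]
If $u<u'$, then $0\le r(u)-r(u')\le(u'-u)/4$ and $\pi_{r(u')}\le\pi_{r(u)}$. By (\ref{eq:M2}),
$H(u',w,v)\le H(u,w,v)-(u'-u)/2$. Since $H$ is positive at $u=0$ and negative at $u=1$, it has a
unique zero $u=\tilde R(w,v)\in(0,1)$, and $\tilde R$ is continuous.

The event $\tilde R(W,v)\le u$ is the event $M(r(u),\pi_{r(u)}(W),v)\le u$. Given $V=v$, the function
$M(r(u),\cdot,v)$ is the continuous cdf of $\pi_{r(u)}(W)$, so this event has probability $u$. Thus
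$\tilde R(W,V)$ is uniform given $V$.

\medskip
\textsc{Step 2: monotonicity.} We claim that $\partial_vM(r(u),z,v)<0$ whenever $M(r(u),z,v)=u$. If
$r(u)=0$, the derivative is $-\phi(z-v)$. If $z\le v$, it is the integral of $(w-v)\phi(w-v)$ over a
subset of $(-\infty,v]$ of positive measure. In the remaining case $u<\tau_1$ and $z>v$. Then
(\ref{eq:M1}) gives $1/2<\Phi(z-v)<\tau_2$, and
\[
\partial_vM\le-\phi(\Phi^{-1}(\tau_2))+\epsilon_0<0 .
\]

The function $M$ tends to one as $v\to-\infty$ and to zero as $v\to\infty$. By the claim, the equation
$M(r(u),z,v)=u$ has exactly one root $v=\sigma(u,z)$, at which $M-u$ changes sign. Hence
$\tilde R(w,\cdot)$ is a decreasing homeomorphism of $\R$ onto $(0,1)$. Since $t$ is decreasing in $y$,
$\tilde R(w,t(y,w))$ is the rank function of the structural function
\[
h(w,u)=g_0(w)+w-\sigma\big(u,\pi_{r(u)}(w)\big).
\]
By Step 1 and Lemma \ref{lem:reduce}, $h$ is a solution.

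\medskip
\textsc{Step 3: the WAD.} Let $\Delta(z)=z-\sigma(\tau,z)-\Phi^{-1}(\tau)$. By (\ref{eq:M1}),
$0\le\Delta\le C_0\equiv\Phi^{-1}(\tau_2)-\Phi^{-1}(\tau)$. Also $\Delta=0$ outside
$[w_0-\epsilon,w_0+\lambda\epsilon]$. The root $\sigma(\tau,z)$ is continuous in $(z,\epsilon)$. It is
locally Lipschitz in $z$, because $M$ is Lipschitz in $z$ and $\partial_vM$ is continuous and negative
at the root. Hence
\[
h^\tau(w)-h_0^\tau(w)=-\lambda(\epsilon-|w-w_0|)_++\Delta(\pi_\epsilon(w))
\]
is Lipschitz with compact support. By (\ref{eq:parts}),
\begin{equation}\label{eq:wadshift}
\theta(h^\tau)-\theta_0=\lambda\int\ell(w)(\epsilon-|w-w_0|)_+\,dw
-\int\ell(w)\,\Delta(\pi_\epsilon(w))\,dw .
\end{equation}
The conditions on $\mu$ make $\ell$ continuous and integrable. The last integral is at most
$C_0\int|\ell|$ in absolute value, for every $\lambda$.

Since $\mu p_W$ is not identically zero and vanishes at $\pm\infty$, its derivative $\ell$ takes both
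signs. Suppose $\theta^*>\theta_0$. Choose $w_0$ with $\ell(w_0)>0$, and take $\epsilon_0$ so small
that $\ell>0$ on $[w_0-\epsilon_0,w_0+\epsilon_0]$. At $\epsilon=\epsilon_0$, (\ref{eq:wadshift})
exceeds $\theta^*-\theta_0$ once $\lambda$ is large. For this $\lambda$, (\ref{eq:wadshift}) is
continuous in $\epsilon$ by dominated convergence, and it vanishes at $\epsilon=0$. So
$\theta(h^\tau)=\theta^*$ for some $\epsilon$. For $\theta^*<\theta_0$, use a point with
$\ell(w_0)<0$. For $\theta^*=\theta_0$, take $h=h_0$. $\square$

\end{document}
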